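\documentclass[a4paper,twoside]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cpt}{\capp_{\theta,p}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}

\begin{document}

\title{A short proof of the sharp Besov capacity estimates\\
for annuli in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn and Bj\"orn determined, up to multiplicative constants, the Besov
capacity of annuli and singletons in complete doubling metric measure spaces
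which are uniformly perfect at the centre.
We give a short self-contained proof of their theorem.
Both bounds come down to summing a geometric series, and
uniform perfectness is needed for only one radius.
}

\section{Introduction}

For local energies, concentric annuli behave like resistors connected in series.
In $\R^N$ this is expressed by the classical formula
\[
  \capp_p(B(x,r),B(x,R))
  = C_N\biggl(\int_r^R \rho^{(1-N)/(p-1)}\,d\rho\biggr)^{1-p},
  \quad p>1.
\]
For a nonlocal energy every annulus interacts with all the others.
Nevertheless, Bj\"orn--Bj\"orn~\cite{BB} showed that a formula of the same
type holds for Besov capacities on very general metric spaces.
The purpose of this note is to give a simple proof of that result.

\medskip

\emph{In what follows, $1\le p<\infty$, $0<\theta<1$ and $(Y,d)$ is a complete
metric space carrying a doubling measure $\nu$, with doubling constant $C_\nu$.
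A point $x_0\in Y$ is given, and we abbreviate
$B_\rho=B(x_0,\rho)$ and $|x|=d(x,x_0)$.}

\begin{thm}\label{thm-main}
\textup{(Bj\"orn--Bj\"orn~\cite[Theorem~1.1]{BB})}
Let $p>1$ and let $Y$ be uniformly perfect at $x_0$ with constant $\ka$.
If\/ $0<2r\le R\le\tfrac14\diam Y$ and $R<\infty$, then
\begin{equation}\label{eq-main}
  \cpt(B_r,B_R)\simeq
  \biggl(\int_r^R\biggl(\frac{\rho^{\theta p}}{\nu(B_\rho)}\biggr)^{1/(p-1)}
  \,\frac{d\rho}{\rho}\biggr)^{1-p}
\end{equation}
and
\begin{equation}\label{eq-main-0}
  \cpt(\{x_0\},B_R)\simeq
  \biggl(\int_0^R\biggl(\frac{\rho^{\theta p}}{\nu(B_\rho)}\biggr)^{1/(p-1)}
  \,\frac{d\rho}{\rho}\biggr)^{1-p},
\end{equation}
where $\infty^{1-p}=0$.
The comparison constants depend only on $\theta$, $p$, $C_\nu$ and $\ka$.
\end{thm}

The capacity $\cpt$ is the condenser capacity associated with the Besov energy
\[
  [u]_{\theta,p}^p=\int_Y\int_Y\frac{|u(x)-u(y)|^p}{d(x,y)^{\theta p}}
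  \,\frac{d\nu(y)\,d\nu(x)}{\nu(B(x,d(x,y)))},
\]
see Section~\ref{sect-prelim} for the definitions.

Ahlfors regular spaces had earlier been treated by Costea~\cite{Costea},
for the critical exponent, and by Lehrb\"ack--Shanmugalingam~\cite{LS}.
The proof in~\cite{BB} first modifies $Y$ and then passes to a hyperbolic filling.
It combines the trace and extension theorems of
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} with the estimate for Sobolev
capacities in Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBL}.
The question of a more direct proof is raised in the introduction of~\cite{BB}.

The closest earlier work is Agarwal~\cite[Theorem~1.1]{Agarwal}, where
\eqref{eq-main} is proved directly, and for a larger family of energies with
two integrability exponents.
There the measure is assumed to be reverse-doubling at all points, in the form
$\nu(B(x,\rho))\le c\,\nu(B(x,2\rho))$ with $c<1$.
This is more restrictive than the assumption in Theorem~\ref{thm-main} and
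fails e.g.\ for the ternary Cantor set.
The lower bound in~\cite{Agarwal} is obtained by telescoping medians over dyadic
annuli, whose measure is controlled by reverse doubling.
For the upper bound, the energy of a convex combination of almost minimizers is
split into several parts, according to which annuli contain $x$ and $y$.
A weighted discrete Hardy inequality is among the tools.

We keep the general plan of telescoping for one bound and taking a convex
combination for the other. It is familiar from the local theory, see
Haj\l asz--Koskela~\cite{HK} and
Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~2]{HKM}.
The simplification comes from never decomposing $Y$ into annuli around $x_0$.
For the lower bound we telescope over nested balls. Their overlap is harmless,
since a pair $(x,y)$ is counted at the scale $\rho$ only with the weight
$(d(x,y)/\rho)^{\theta p}$.
For the upper bound we fix $x$ and sort the points $y$ by their distance to $x$.
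All the interactions between the scales, near and far, then form a
single convolution with a summable sequence.
As a result, no case distinctions, reverse doubling or weighted Hardy
inequalities are needed.

The individual devices are not new.
Estimating mean oscillations by the Besov energy is standard, see
Dyda--Lehrb\"ack--V\"ah\"akangas~\cite[Lemma~2.2]{DLV}, and summation over scales
lies behind the equivalent seminorms in
Gogatishvili--Koskela--Shanmugalingam~\cite[Theorem~5.2]{GKS}.
The convolution estimate is the one used to compare the $J$- and $K$-methods
of real interpolation, see Bergh--L\"ofstr\"om~\cite[Section~3.3]{BL}.
For a single scale, our two arguments essentially reduce to those
in~\cite[Section~4]{BB}.
None of these results is used below.

In Section~\ref{sect-est} we compare the capacity with a finite-dimensional
minimum, for all $p\ge1$.
This minimum is evaluated in Section~\ref{sect-proof}, which yields
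Theorem~\ref{thm-main}.

\section{Preliminaries}
\label{sect-prelim}

Balls are open, and $\lambda B$ is the ball concentric with $B$ whose radius is
$\lambda$ times as large.
That $\nu$ is \emph{doubling} means that it is a Borel measure satisfying
$0<\nu(2B)\le C_\nu\nu(B)<\infty$ for every ball $B$.
Bounded sets are then totally bounded, so closed bounded subsets of $Y$ are compact.

We call $Y$ \emph{uniformly perfect at $x_0$} with constant $\ka>1$ if
\begin{equation}\label{eq-up}
  B_{\ka\rho}\setminus B_\rho\ne\varnothing
  \quad\text{for all $\rho>0$ such that } B_\rho\ne Y.
\end{equation}
(In~\cite{BB} this is only required when $B_{\ka\rho}\ne Y$. The two conditions
are equivalent, as \eqref{eq-up} is trivial when $B_{\ka\rho}=Y$.)

Let $\Om$ be bounded and open, and let $\overline{E}\subset\Om$.
A measurable function $u:Y\to[0,1]$ is \emph{admissible} for $\cpt(E,\Om)$ if it
equals $1$ in a neighbourhood of $E$ and $\supp u$ is a compact subset of $\Om$.
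The \emph{Besov condenser capacity} $\cpt(E,\Om)$ is the infimum of
$[u]_{\theta,p}^p$ over these functions.

The kernel of the energy will be denoted by
\[
  K(x,y)=\frac{1}{d(x,y)^{\theta p}\,\nu(B(x,d(x,y)))}
  \quad\text{for } x\ne y,
  \qquad K(x,x)=0.
\]
Since $B(x,d(x,y))\subset B(y,2d(x,y))$, it is almost symmetric,
\begin{equation}\label{eq-sym}
  K(y,x)\le C_\nu K(x,y).
\end{equation}

We shall use Young's inequality for nonnegative sequences indexed by $\Z$,
\begin{equation}\label{eq-Young}
  \sum_{j}\biggl(\sum_{k}h_{j-k}a_k\biggr)^p
  \le\biggl(\sum_{i}h_i\biggr)^p\sum_{k}a_k^p.
\end{equation}
This is just the triangle inequality in $\ell^p$ for the
sum $\sum_i h_i(a_{j-i})_{j\in\Z}$ of translates of $a$.

The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend at most on
$\theta$, $p$, $C_\nu$ and $\ka$.

\section{Capacity estimates in terms of dyadic balls}
\label{sect-est}

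\emph{In this section the radii $0<2r\le R<\infty$ are fixed, $r_k=2^kr$ for
$k\in\Z$, and $n\ge1$ is the integer for which $r_n\le R<r_{n+1}$.}

\medskip

We are going to show that $\cpt(B_r,B_R)$ is comparable to
\begin{equation}\label{eq-M}
  M=\min\biggl\{\sum_{k=0}^{n-1}c_kt_k^p:
      t_k\ge0\text{ and }\sum_{k=0}^{n-1}t_k=1\biggr\},
  \quad\text{where } c_k=\frac{\nu(B_{r_k})}{r_k^{\theta p}}.
\end{equation}
In both directions, $t_k$ is the amount by which a function drops at the scale
$r_k$. The lower bound comes first.

\begin{prop}\label{prop-lower}
Let $\ka>1$ and assume that $\tfrac32R\le|z|\le\tfrac32\ka R$ for some $z\in Y$.
Then $\cpt(B_r,B_R)\gtrsim M$.
\end{prop}

\begin{proof}
Let $u$ be admissible, and let $m_k$ be its mean value over the ball $D_k$, where
\[
  D_k=B_{r_k}\quad\text{for } 0\le k<n
  \qquad\text{and}\qquad D_n=B(z,\tfrac12R).
\]
Then $m_0=1$, while $m_n=0$ because $D_n\cap B_R=\varnothing$.
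The numbers $t_k=|m_k-m_{k+1}|$, $0\le k<n$, thus have sum at least $1$,
and so $M\le\sum_{k=0}^{n-1}c_kt_k^p$.
By Jensen's inequality,
\begin{equation}\label{eq-Jensen}
  c_kt_k^p\le\int_{D_k}\int_{D_{k+1}}
  \frac{|u(x)-u(y)|^p}{r_k^{\theta p}\,\nu(D_{k+1})}\,d\nu(y)\,d\nu(x).
\end{equation}
As $2r_{n-1}\le R<4r_{n-1}$, each ball $D_{k+1}$ has radius at least $r_k$
and lies in $B_{8\ka r_k}$.
For $x\in D_k$ and $y\in D_{k+1}$ we therefore have
\[
  d(x,y)<9\ka r_k
  \quad\text{and}\quad
  B(x,d(x,y))\subset19\ka D_{k+1}.
\]
By the doubling property, the integrand in \eqref{eq-Jensen} is then at most
a constant times
\[
  \biggl(\frac{d(x,y)}{r_k}\biggr)^{\theta p}|u(x)-u(y)|^pK(x,y).
\]
Summing over $k$ gives
\[
  M\lesssim\int_Y\int_Y
  \biggl(\sum_{k:\,d(x,y)<9\ka r_k}
     \biggl(\frac{d(x,y)}{r_k}\biggr)^{\theta p}\biggr)
  |u(x)-u(y)|^pK(x,y)\,d\nu(y)\,d\nu(x)
  \lesssim[u]_{\theta,p}^p,
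\]
since the inner sum is geometric and at most
$(9\ka)^{\theta p}/(1-2^{-\theta p})$.
\end{proof}

The upper bound holds without any assumption of uniform perfectness.

\begin{prop}\label{prop-upper}
We have $\cpt(B_r,B_R)\lesssim M$.
\end{prop}

\begin{proof}
Let $t_0,\ldots,t_{n-1}$ realize the minimum in \eqref{eq-M}, put $t_k=0$ for all
other $k\in\Z$, and let
\[
  u=\sum_{k=0}^{n-1}t_k\eta_k,
  \quad\text{where }
  \eta_k(x)=\min\biggl\{1,\biggl(5-\frac{3|x|}{r_k}\biggr)_+\biggr\}.
\]
The function $\eta_k$ is $3/r_k$-Lipschitz, equals $1$ when $|x|\le\tfrac43r_k$
and vanishes when $|x|\ge\tfrac53r_k$.
Since $\tfrac53r_{n-1}<R$, it follows that $u$ is admissible.

Fix $x\in Y$ and let $A_j=B(x,r_{j+1})\setminus B(x,r_j)$, $j\in\Z$.
These sets partition $Y\setminus\{x\}$, and
\begin{equation}\label{eq-shell}
  \int_{A_j}\frac{d\nu(y)}{\nu(B(x,d(x,y)))}
  \le\frac{\nu(B(x,r_{j+1}))}{\nu(B(x,r_j))}\le C_\nu.
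\end{equation}
Consider $y\in A_j$ with $|y|\ge|x|$.
Then $\eta_k(x)=\eta_k(y)=0$ unless $x\in B_{2r_k}$, and hence
\[
  |\eta_k(x)-\eta_k(y)|\le6\min\{1,2^{j-k}\}\chi_{B_{2r_k}}(x).
\]
Because $d(x,y)\ge2^{j-k}r_k$, we obtain
\[
  \frac{|u(x)-u(y)|}{d(x,y)^\theta}\le6\sum_k h_{j-k}a_k(x),
\]
where
\[
  h_i=2^{-\theta i}\min\{1,2^i\}
  \quad\text{and}\quad
  a_k(x)=\frac{t_k}{r_k^\theta}\chi_{B_{2r_k}}(x).
\]
The sequence $(h_i)_{i\in\Z}$ is summable, as $0<\theta<1$.
So \eqref{eq-shell} and Young's inequality \eqref{eq-Young} show that
\[
  \int_{\{y:|y|\ge|x|\}}|u(x)-u(y)|^pK(x,y)\,d\nu(y)
  \lesssim\sum_j\biggl(\sum_kh_{j-k}a_k(x)\biggr)^p
  \lesssim\sum_ka_k(x)^p.
\]
By \eqref{eq-sym}, the pairs with $|y|<|x|$ contribute at most $C_\nu$ times as
much to the energy as those with $|y|\ge|x|$.
Integrating with respect to $x$, we conclude that
\[
  [u]_{\theta,p}^p\lesssim\sum_k\int_Ya_k^p\,d\nu
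  =\sum_{k=0}^{n-1}\frac{\nu(B_{2r_k})}{r_k^{\theta p}}t_k^p
  \le C_\nu M.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}
\label{sect-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $\diam B_{3R/2}\le3R<\diam Y$, condition \eqref{eq-up} with $\rho=\tfrac32R$
provides a point $z$ as in Proposition~\ref{prop-lower}.
Propositions~\ref{prop-lower} and~\ref{prop-upper} thus give
$\cpt(B_r,B_R)\simeq M$.
For $t_k$ as in \eqref{eq-M}, H\"older's inequality says that
\[
  1=\biggl(\sum_{k=0}^{n-1}t_k\biggr)^p
  \le\biggl(\sum_{k=0}^{n-1}c_kt_k^p\biggr)
     \biggl(\sum_{k=0}^{n-1}c_k^{-1/(p-1)}\biggr)^{p-1},
\]
with equality when $t_k$ is proportional to $c_k^{-1/(p-1)}$. Hence
\begin{equation}\label{eq-series}
  M=\biggl(\sum_{k=0}^{n-1}c_k^{-1/(p-1)}\biggr)^{1-p}.
\end{equation}
The points $r_0<\dots<r_{n-1}<R$ divide $[r,R]$ into $n$ intervals.
The one starting at $r_k$ contains $[r_k,2r_k]$ and lies in $[r_k,4r_k]$,
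where $\nu(B_\rho)/\rho^{\theta p}\simeq c_k$ by the doubling property.
The sum in \eqref{eq-series} is therefore comparable to the integral in
\eqref{eq-main}, and \eqref{eq-main} follows.

A function is admissible for $\cpt(\{x_0\},B_R)$ exactly when it is admissible for
$\cpt(B_r,B_R)$ for all sufficiently small $r$.
Thus $\cpt(B_r,B_R)$ decreases to $\cpt(\{x_0\},B_R)$ as $r\to0$, and
\eqref{eq-main-0} follows from \eqref{eq-main} by monotone convergence.
\end{proof}

\begin{remark}
Uniform perfectness was only used to find the point $z$.
Theorem~\ref{thm-main} therefore holds, without uniform perfectness, for each $R$
such that $B_{3\ka R/2}\setminus B_{3R/2}\ne\varnothing$.
Completeness only served to make closed bounded sets compact.
\end{remark}

\begin{remark}
For $p=1$ we have $M=\min_{0\le k<n} c_k$.
Under the remaining assumptions of Theorem~\ref{thm-main},
Propositions~\ref{prop-lower} and~\ref{prop-upper} then show that
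\[
  \capp_{\theta,1}(B_r,B_R)\simeq
  \inf_{r\le\rho\le R}\frac{\nu(B_\rho)}{\rho^\theta}.
\]
For reverse-doubling measures this is contained in
Agarwal~\cite[Theorem~1.1]{Agarwal}.
\end{remark}

\end{document}
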